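\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\AP}{\mathit{AP}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\W}{\mathbin{\mathsf{W}}}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\fall}{\mathit{fall}}
\newcommand{\nxt}{\mathit{next}}
\newcommand{\jump}{\mathit{jump}}
\newcommand{\far}{\mathit{far}}
\newcommand{\atmost}{\mathit{le}}
\newcommand{\exactly}{\mathit{eq}}

\title{Polynomial Elimination of the Next Operator from Stutter-Invariant LTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Properties that are checked under partial-order reduction are usually written in LTL without the next operator.
Peled and Wilke proved in 1997 that this fragment expresses every stutter-invariant LTL property, and asked whether the exponential growth of their translation can be avoided.
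The best translation known, due to Etessami, is still exponential in the nesting depth of the next operator.
We answer the question with a translation that runs in polynomial time.
Its output has polynomial length, without shared subformulae or additional propositions.
We avoid the earlier blow-up by defining a one-bit labelling that changes at bounded intervals.
The result extends to finite traces and to every level of the next-depth hierarchy.
We also show that no linear translation exists: some formulae of length $O(n)$ require length $n^{5/4}$.
\end{abstract}

\section{Introduction}
A property of a concurrent system is \emph{stutter invariant} if it does not depend on how often a state label is repeated.
Such properties survive the insertion and removal of invisible steps, which makes them the natural setting for refinement and for \emph{partial-order reduction}.
In linear temporal logic (LTL), a simple way to obtain stutter invariance is to avoid the next operator $\X$~\cite{Lamport1983}.
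Peled and Wilke~\cite{PeledWilke1997} showed that nothing is lost this way: each stutter-invariant LTL formula has an equivalent in the next-free fragment LTL$_{-X}$.

Their equivalent formula can be exponentially longer than the original, and they asked whether this is necessary.
For a formula $\varphi$ with $n$ propositions and $k$ nested next operators, their translation has length $|\varphi|\cdot 2^{O(nk)}$.
Etessami~\cite{Etessami2000} gave a partial answer by lowering this to $|\varphi|\cdot O(n)^k$, which is polynomial for fixed $k$.
To our knowledge, no bound that is subexponential in $k$ has been obtained since, even for two propositions.

The main obstacle resembles an observation that Neele, Valmari and Willemse~\cite{Neele2020} made about stubborn sets.
The visible actions on a path need not determine its sequence of state labels, so an argument about the former carries over to the latter only if the system is \emph{labelled consistently}.
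A similar gap appears here.
The operator $\X^k$ counts steps, whereas the until operator moves by testing labels.
If the number of visible steps determined the label, $k$ steps could be taken by one chain of $k$ untils.
It does not, and the known translations compensate with a case distinction at every step.
We instead define, inside LTL$_{-X}$, a coarser labelling that is consistent, and navigate with that.

We obtain three results:
\begin{itemize}
	\item Every stutter-invariant LTL formula $\varphi$ can be translated, in polynomial time, to an equivalent LTL$_{-X}$ formula of length $O(|\varphi|\,k^8n^3)$ (Theorem~\ref{thm:main}).
	This settles the question of Peled and Wilke.
	\item Whenever $\varphi$ can be expressed with $d$ nested next operators, it can be so expressed at polynomial cost (Theorem~\ref{thm:depth}).
	Polynomial elimination is also possible over finite traces (Theorem~\ref{thm:finite}).
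	\item There are stutter-invariant formulae of length $O(n)$ whose LTL$_{-X}$ equivalents all have length at least $n^{5/4}$ (Theorem~\ref{thm:lower}).
\end{itemize}

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:labelling} explains how a consistent labelling helps, and why the obvious candidates fail.
We construct a suitable labelling and prove the main theorem in Section~\ref{sec:clock}.
The two extensions follow in Section~\ref{sec:other} and the lower bound in Section~\ref{sec:lower}.
We review earlier work in Section~\ref{sec:related} and close with open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}
Let $\AP$ be a set of $n \geq 1$ atomic propositions.
A \emph{letter} is a subset of $\AP$, and a \emph{trace} is an infinite sequence $w = w_0w_1\dots$ of letters.

\subsection{Linear Temporal Logic}
The formulae of LTL are given by
\[
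	\varphi ::= \true \mid q \mid \neg\varphi \mid \varphi\land\varphi \mid \varphi\lor\varphi \mid \X\varphi \mid \varphi\U\varphi \qquad (q\in\AP).
\]
At position $i$ of $w$, the formula $q$ holds iff $q \in w_i$, and $\X\varphi$ holds iff $\varphi$ holds at $i+1$.
The formula $\varphi\U\psi$ holds at $i$ iff $\psi$ holds at some $j\geq i$ and $\varphi$ holds at $i,\dots,j-1$.
We write $w\models\varphi$ if $\varphi$ holds at position $0$.
As usual, $\false=\neg\true$, $\Diamond\varphi = \true\U\varphi$ and $\square\varphi=\neg\Diamond\neg\varphi$.

The \emph{length} $|\varphi|$ is the number of nodes in the syntax tree of $\varphi$, so every copy of a subformula is paid for.
The \emph{next depth} of $\varphi$ is the largest number of $\X$ operators on a branch of that tree.
Formulae of next depth $0$ are called \emph{next-free}; they make up LTL$_{-X}$.

\subsection{Stutter Invariance}
A \emph{block} of a trace is a maximal interval of positions that carry the same letter.
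A position is \emph{final} if it lies in an infinite block.
All final positions of a trace start the same suffix, and hence satisfy the same formulae.

\begin{definition}
	A trace is \emph{stutter-free} iff all its finite blocks have length one.
	The \emph{stutter-free form} $\natural w$ of $w$ is obtained by shortening every finite block to length one.
	A formula $\varphi$ is \emph{stutter invariant} iff $w\models\varphi \Leftrightarrow \natural w\models\varphi$ for all traces $w$.
\end{definition}

Two traces are \emph{stutter equivalent} if they have the same stutter-free form.
We rely on the following classical fact.

\begin{theorem}[\cite{Lamport1983}, see also~\cite{BaierKatoen2008}]
	\label{thm:lamport}
	Every next-free formula is stutter invariant.
\end{theorem}

We write $\varphi\approx\psi$ if $\varphi$ and $\psi$ agree at every position of every stutter-free trace.
This relation is a congruence for all operators of LTL.
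By Theorem~\ref{thm:lamport}, a stutter-invariant $\varphi$ is equivalent to any next-free $\psi$ with $\psi\approx\varphi$.
Our task is therefore to simulate $\X$ on stutter-free traces.

\section{Counting Visible Steps}
\label{sec:labelling}
Following~\cite{Neele2020}, a transition system with labelled states is \emph{labelled consistently} if infinite paths that start in the same state and perform the same sequence of visible actions have stutter-equivalent traces.
Consider the system whose states are the letters, each labelled with itself.
It has an invisible loop on every state, and a single visible action that leads from every state to every other state.
Its paths are exactly the traces.

With one proposition, this system is labelled consistently, because each visible step flips the label.
With two propositions it is not: $\emptyset\{p\}\emptyset^\omega$ and $\emptyset\{q\}\{p,q\}^\omega$ both start in $\emptyset$ and take two visible steps.

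The truth value of any formula $\gamma$ is again a one-bit labelling, so the steps at which it changes can be counted cheaply.
Given a trace and a position $i$, define the \emph{ticks} of $\gamma$ from $i$ as follows.
We set $t_0=i$, and $t_{j+1}$ is the least position after $t_j$ at which $\gamma$ has a different value than at $t_j$, if there is one.

\begin{lemma}
	\label{lmm:jump}
	For next-free $\gamma$ and $\psi$ and for $j\geq0$, there is a next-free formula $\jump_j(\psi)$ of length $O((j+1)|\gamma|+|\psi|)$ that holds at $i$ iff $t_j$ exists and $\psi$ holds at $t_j$.
\end{lemma}
\begin{proof}
	Let $A^+_0=A^-_0=\psi$ and
	\[
		A^+_{j+1}=\gamma\U(\neg\gamma\land A^-_j), \qquad A^-_{j+1}=(\neg\gamma)\U(\gamma\land A^+_j).
	\]
	If $\gamma$ holds at $i$, the only possible witness for the until in $A^+_{j+1}$ is $t_1$.
	The same goes for $A^-_{j+1}$ if $\gamma$ fails at $i$.
	By induction on $j$, the formula $(\gamma\land A^+_j)\lor(\neg\gamma\land A^-_j)$ has the stated meaning.
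	It contains two copies of $\psi$ and $4j+2$ copies of $\gamma$.
	\qed
\end{proof}

\begin{example}
	Let $\AP=\{q\}$ and $\gamma=q$.
	On a stutter-free trace, either $t_k=i+k$, or $t_k$ does not exist and $i+k$ is final.
	Hence $\X^kq\approx\jump_k(q)\lor(\neg\jump_k(\true)\land\Diamond\square q)$, a formula of length $O(k)$.
	\qed
\end{example}

For more propositions, one would like a formula $\gamma$ that changes whenever the letter does.
Two counter-examples show that this asks too much.

\begin{proposition}
	\label{prop:counter}
	Let $n\geq2$, and consider stutter-free traces without final positions.
	Every propositional formula is constant along one such trace.
	Moreover, there is such a trace on which no LTL formula changes its value at every step.
\end{proposition}
\begin{proof}
	A propositional formula has the same value on two different letters $a$ and $b$, so it is constant along $(ab)^\omega$.
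	For three different letters $a$, $b$ and $c$, positions $0$ and $3$ of $(abc)^\omega$ start the same suffix.
	No formula can change exactly three times between them.
	\qed
\end{proof}

Thus $\gamma$ must look into the future, and even then it will miss some steps.

\section{Restoring Consistent Labelling}
\label{sec:clock}
We allow $\gamma$ to miss steps, provided that it never misses many in a row.
The missed steps can then be inspected locally and added up afterwards.
We use two conditions, both required of all stutter-free traces and all positions $i$.
The first concerns a non-empty list of formulae $\Theta$, the second a formula $\gamma$.
\begin{description}
	\item[\textbf{S}] If $i$ is not final, some $\theta\in\Theta$ has different values at $i$ and $i+1$.
	\item[\textbf{C}] If $\gamma$ has the same value at $i,\dots,i+15$, then $i+15$ is final.
\end{description}

\begin{definition}
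	A \emph{separator} is a non-empty list of next-free formulae that satisfies \textbf{S}.
	A \emph{clock} is a next-free formula that satisfies \textbf{C}.
\end{definition}

\subsection{Constructing a Clock}
The list of all propositions is a separator.
Any separator lets us take a single step, by the method of Etessami~\cite{Etessami2000}.
Define
\begin{align*}
	\fall_\Theta(\psi) &= \psi\land\bigwedge_{\theta\in\Theta}\bigl((\theta\U\neg\psi)\lor((\neg\theta)\U\neg\psi)\bigr),\\
	\nxt_\Theta(\psi) &= (\psi\land\neg\fall_\Theta(\psi))\lor\fall_\Theta(\neg\psi).
\end{align*}
If $\Theta$ has $m$ members of length at most $s$, both formulae have length $O(m(s+|\psi|))$.

\begin{lemma}
	\label{lmm:step}
	If $\Theta$ is a separator, then $\fall_\Theta(\psi)\approx\psi\land\X\neg\psi$ and $\nxt_\Theta(\psi)\approx\X\psi$.
\end{lemma}
\begin{proof}
	Suppose that $\psi$ holds at $i$ and fails at $i+1$.
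	For each $\theta$, one of $\theta$ and $\neg\theta$ holds at $i$, and $i+1$ witnesses the corresponding until.

	Conversely, suppose that $\fall_\Theta(\psi)$ holds at $i$.
	As $\Theta$ is non-empty, there is a least $j>i$ at which $\psi$ fails, and every $\theta\in\Theta$ is constant on $i,\dots,j-1$.
	Position $i$ is not final, since $\psi$ distinguishes it from $j$.
	Condition \textbf{S} now forces $j=i+1$.

	The second equivalence follows from the first: $\psi$ holds at $i+1$ iff it holds at $i$ and stays true, or fails at $i$ and becomes true.
	\qed
\end{proof}

Each use of $\nxt_\Theta$ makes several copies of its argument, so we cannot afford to nest it deeply.
We first shrink the separator, using the deterministic coin tossing of Cole and Vishkin~\cite{ColeVishkin1986}.
The idea is to relabel each position with a name for the step that leaves it.

\begin{lemma}
	\label{lmm:compress}
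	From a separator $\Theta$ with $m$ members of length at most $s$, one can construct a separator with $\lceil\log_2(2m+1)\rceil$ members of length $O(m^2s)$.
\end{lemma}
\begin{proof}
	Let $\lambda_0,\dots,\lambda_{2m-1}$ list the members of $\Theta$ and their negations.
	Let $\nu(i)$ be the least $r$ such that $\lambda_r$ holds at $i$ and fails at $i+1$, and let $\nu(i)=2m$ if there is none.
	If $i$ is not final, then $\nu(i)<2m$ by \textbf{S}.
	In that case $\lambda_{\nu(i)}$ fails at $i+1$, so $\nu(i+1)\neq\nu(i)$.
	Formulae for the binary digits of $\nu$ therefore form a separator.

	Fix one digit position.
	Let $\beta_{2m}$ be $\true$ if this digit of $2m$ is $1$, and $\false$ otherwise.
	For $r<2m$, let
	\[
		\beta_r=\begin{cases}
			\fall_\Theta(\lambda_r)\lor\beta_{r+1} & \text{if this digit of $r$ is $1$,}\\
			\neg\fall_\Theta(\lambda_r)\land\beta_{r+1} & \text{otherwise.}
		\end{cases}
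	\]
	By Lemma~\ref{lmm:step}, $\beta_0$ defines the chosen digit of $\nu$.
	It is made of $2m$ formulae of length $O(ms)$.
	\qed
\end{proof}

\begin{lemma}
	\label{lmm:clock}
	In time polynomial in $n$, one can construct a separator with at most four members and a clock, all of length $O(n^3)$.
\end{lemma}
\begin{proof}
	Start with $\AP$ and apply Lemma~\ref{lmm:compress} while there are more than four members.
	This terminates, because $m'=\lceil\log_2(2m+1)\rceil$ is less than $m$ for $m\geq5$.
	Starting from $m$ members, the length grows by a factor of at most $g(m)$, where $g(m)=1$ for $m\leq4$ and $g(m)=cm^2g(m')$ otherwise, for some constant $c$.
	We have $c(m')^3\leq m$ for all sufficiently large $m$, so induction gives $g(m)=O(m^3)$.

	Let $\Theta$ be the resulting separator.
	Read the values of its members at $i$ as a binary number $\kappa(i)\in\{0,\dots,15\}$, and let $\gamma$ state that $\kappa(i)<\kappa(i+1)$.
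	This is a Boolean combination, of constant size, of the formulae $\theta$ and $\nxt_\Theta(\theta)$ for $\theta\in\Theta$.
	Hence $|\gamma|=O(n^3)$.

	Suppose that $\gamma$ is constant on $i,\dots,i+15$ and that $i+15$ is not final.
	Then none of these positions is final, so by \textbf{S} the value of $\kappa$ changes after each of them, always in the same direction.
	The seventeen numbers $\kappa(i),\dots,\kappa(i+16)$ are then pairwise different, which is impossible.
	\qed
\end{proof}

For the rest of this section, $\Theta$ and $\gamma$ are those of Lemma~\ref{lmm:clock}, and ticks and jumps refer to $\gamma$.
We write $\nxt^r$ for the $r$-fold application of $\nxt_\Theta$.
We only need $r\leq15$, for which $|\nxt^r(\psi)|=O(n^3+|\psi|)$.

\begin{example}
	Let $\AP=\{p,q\}$, so that $\Theta=\AP$, and let $p$ and $q$ contribute $1$ and $2$ to $\kappa$.
	The table shows a stutter-free trace with its ticks from position $0$.
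	\[
	\begin{array}{c|cccccccc}
		i & 0&1&2&3&4&5&6&7\;\dots\\ \hline
		w_i & \;\emptyset\; & \;\{p\}\; & \;\{p,q\}\; & \;\{q\}\; & \;\emptyset\; & \;\{q\}\; & \;\{p\}\; & \;\{p\}\dots\\
		\kappa & 0&1&3&2&0&2&1&1\;\dots\\
		\gamma & 1&1&0&0&1&0&0&0\;\dots\\
		& t_0 & & t_1 & & t_2 & t_3 & &
	\end{array}
	\]
	Position $3$ is reached by one jump and one single step.
	To know that this is the right combination, a formula has to establish that $t_1-t_0=2$.
	\qed
\end{example}

\subsection{Measuring Distances}
The distance from $t_0$ to $t_j$ is the sum of the gaps between consecutive ticks.
A case distinction on each gap in turn would bring back the exponential growth.
We therefore read every gap by a separate jump from $t_0$, and add the results with a propositional formula.
That such a formula can be short is well known; we include the argument, which uses carry-save addition~\cite{Wallace1964}.

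\begin{lemma}
	\label{lmm:sum}
	For $j\geq0$ and $t\in\mathbb{Z}$, there is a propositional formula of length $O((j+1)^6)$ in the digits of $j$ four-bit numbers, which states that their sum is at most $t$.
	It can be constructed in time polynomial in $j$ and the bit length of $t$.
\end{lemma}
\begin{proof}
	The claim is clear for $j\leq2$.
	Three numbers can be replaced by two with the same sum: their bitwise parity, and their bitwise majority shifted by one place.
	With $\land$, $\lor$ and $\neg$, the parity of three formulae can be written with ten occurrences of them, and the majority with six.
	In each round, apply this replacement to as many disjoint triples as possible.
	A round turns $m$ numbers into $m'=\lceil 2m/3\rceil$ numbers, and $m'-2\leq\frac23(m-2)$.
	After at most $\log_{3/2}j+1$ rounds, two numbers remain.
	They have $O(\log j)$ digits, each given by a formula of length $O(10^{\log_{3/2}j})=O(j^{5.7})$.

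	Add these two numbers, with digits $a_h$ and $b_h$, using the carries $c_{h+1}=(a_h\land b_h)\lor((a_h\lor b_h)\land c_h)$.
	Each digit of the sum contains $O(\log j)$ occurrences of the $a_h$ and $b_h$.
	Comparison with the constant $t$ uses each digit of the sum at most once.
	The total length is $O(j^{5.7}\log^2j)$.
	\qed
\end{proof}

\begin{lemma}
	\label{lmm:distance}
	For $j\geq0$ and $t\in\mathbb{Z}$, there is a next-free formula $\atmost(j,t)$ of length $O((j+1)^7n^3)$ with the following property.
	At every position $i$ of a stutter-free trace from which $t_j$ exists, it holds iff $t_j-i\leq t$.
\end{lemma}
\begin{proof}
	Consecutive ticks satisfy $t_{h+1}-t_h\leq15$.
	Otherwise $t_h+15$ would be final by \textbf{C}, and $\gamma$ could not change at the later position $t_{h+1}$.

	Define the \emph{gap} at a position $x$ as the least $r\in\{1,\dots,15\}$ such that $\gamma$ differs at $x$ and $x+r$, or as $0$ if there is none.
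	Its four binary digits are defined by fixed Boolean combinations $\eta_0,\dots,\eta_3$ of the formulae $\nxt^r(\gamma)$ with $0\leq r\leq15$.
	These have length $O(n^3)$.
	For $h<j$, the digits of $t_{h+1}-t_h$ are the values at $i$ of $\jump_h(\eta_0),\dots,\jump_h(\eta_3)$, which have length $O(jn^3)$ by Lemma~\ref{lmm:jump}.
	Substitute them into the formula of Lemma~\ref{lmm:sum}.
	\qed
\end{proof}

We abbreviate $\atmost(j,t)\land\neg\atmost(j,t-1)$ to $\exactly(j,t)$.

\subsection{Correctness}
We can now read a proposition $k$ steps ahead: jump to the last tick that does not overshoot, and cover the remainder with single steps.
For $k\geq1$ and $q\in\AP$, let
\begin{align*}
	\far_k(q)=\bigvee_{j=0}^{k}\Bigl(\;&\bigvee_{r=0}^{14}\bigl(\exactly(j,k-r)\land\jump_j(\nxt^r(q))\bigr)\\
	&\lor\bigl(\atmost(j,k-15)\land\jump_j(\nxt^{15}(\square q))\bigr)\Bigr).
\end{align*}
The second line deals with traces on which the clock stops early.

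\begin{lemma}
	\label{lmm:far}
	The formula $\far_k(q)$ is next-free, has length $O(k^8n^3)$, and satisfies $\far_k(q)\approx\X^kq$.
\end{lemma}
\begin{proof}
	There are $16(k+1)$ disjuncts, each next-free and of length $O(k^7n^3)$ by Lemmata~\ref{lmm:jump} and~\ref{lmm:distance}.

	Suppose that a disjunct with index $j$ holds at position $i$ of a stutter-free trace.
	Its jump ensures that $t_j$ exists, so Lemma~\ref{lmm:distance} applies.
	If the disjunct is from the first line, then $q$ holds at $t_j+r=i+k$.
	If it is from the second line, then $t_j+15\leq i+k$ and $\square q$ holds at $t_j+15$.
	In both cases $q$ holds at $i+k$.

	Conversely, suppose that $q$ holds at $i+k$.
	Let $j$ be maximal such that $t_j$ exists and $t_j\leq i+k$.
	Then $j\leq k$.
	Put $r=i+k-t_j$.
	If $r\leq14$, the disjunct with indices $j$ and $r$ holds.
	Otherwise, $\gamma$ is constant on $t_j,\dots,t_j+15$ by the maximality of $j$, so $t_j+15$ is final by \textbf{C}.
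	Since $q$ holds at $i+k\geq t_j+15$, it holds at every final position.
	The disjunct from the second line is then satisfied.
	\qed
\end{proof}

It remains to handle next operators that are interleaved with untils.
For this we use the standard fact that they can all be moved to the leaves without copying any subformula.

\begin{theorem}
	\label{thm:main}
	Let $\varphi$ be an LTL formula over $n$ propositions with next depth $k\geq1$.
	In time polynomial in $|\varphi|$ and $n$, one can construct a next-free formula $\tau(\varphi)$ of length $O(|\varphi|\,k^8n^3)$ such that, for all traces $w$,
	\[
		w\models\tau(\varphi)\quad\text{iff}\quad\natural w\models\varphi .
	\]
	In particular, if $\varphi$ is stutter invariant, then $\tau(\varphi)$ is equivalent to $\varphi$.
\end{theorem}
\begin{proof}
	On infinite traces, $\X$ commutes with the Boolean connectives, $\X\,\true$ is equivalent to $\true$, and $\X(\alpha\U\beta)$ is equivalent to $(\X\alpha)\U(\X\beta)$.
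	We therefore obtain an equivalent formula if we erase all next operators from $\varphi$ and replace each occurrence of a proposition $q$ that was below $j\geq1$ of them by $\X^jq$.
	Let $\tau(\varphi)$ be the formula that has $\far_j(q)$ in place of each such $\X^jq$.

	Lemma~\ref{lmm:far} gives the bound on the length, and also $\tau(\varphi)\approx\varphi$.
	All constructions above are explicit and take polynomial time.
	By Theorem~\ref{thm:lamport}, $w\models\tau(\varphi)$ iff $\natural w\models\tau(\varphi)$.
	As $\natural w$ is stutter-free, the latter holds iff $\natural w\models\varphi$.
	\qed
\end{proof}

Only the propositions that occur in $\varphi$ are needed, so we may assume $n\leq|\varphi|$.
The length of $\tau(\varphi)$ is thus $O(|\varphi|^{12})$.

\section{Other Logics}
\label{sec:other}
Theorem~\ref{thm:main} describes $\tau(\varphi)$ for every formula $\varphi$, stutter invariant or not.
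This lets us transfer it to two related settings.

\subsection{Bounded Next Depth}
For $d\geq0$, the \emph{$d$-reduct} of a trace is obtained by shortening every finite block that is longer than $d+1$ to length $d+1$.
Ku\v{c}era and Strej\v{c}ek~\cite{KuceraStrejcek2005} proved that an LTL formula can be expressed with next depth at most $d$ iff it never distinguishes a trace from its $d$-reduct.
We use the `only if' direction, and show that the converse has polynomial cost.

\begin{theorem}
	\label{thm:depth}
	If $\varphi$ is equivalent to some formula of next depth at most $d$, then such a formula can be constructed from $\varphi$ and $d$ in time polynomial in $|\varphi|$.
\end{theorem}
\begin{proof}
	We may assume that $d$ is less than the next depth of $\varphi$.
	Let
	\[
		\delta_1=\bigvee_{q\in\AP}\bigl((q\land\X\neg q)\lor(\neg q\land\X q)\bigr),\qquad \delta_{j+1}=\delta_1\lor\X\delta_j .
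	\]
	The formula $\delta_j$ has next depth $j$ and length $O(jn)$.
	It holds exactly at the positions that are among the last $j$ of a finite block.
	Take fresh propositions $e_1,\dots,e_d$.
	For a trace $w$, let $\hat w$ be the trace in which $e_j$ is added wherever $\delta_j$ holds.

	In a finite block of $w$ of length $\ell$, the last $\min(\ell,d+1)$ positions receive pairwise different letters.
	All positions other than the last $d$ receive no $e_j$, and neither do the positions of an infinite block.
	Hence $\natural\hat w=\hat v$, where $v$ is the $d$-reduct of $w$.

	Construct $\tau(\varphi)$ over $\AP\cup\{e_1,\dots,e_d\}$ and substitute $\delta_j$ for each $e_j$.
	The result $\psi$ has polynomial length and next depth at most $d$.
	Furthermore,
	\[
		w\models\psi \iff \hat w\models\tau(\varphi) \iff \hat v\models\varphi \iff v\models\varphi \iff w\models\varphi .
	\]
	The second step is Theorem~\ref{thm:main}, the third holds because $\varphi$ mentions no $e_j$, and the last is the cited result.
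	\qed
\end{proof}

\subsection{Finite Traces}
LTL is also interpreted over non-empty finite sequences of letters, which we call \emph{words}.
There, $\X\psi$ is false at the last position, and the witness of an until must lie inside the word.
A formula is stutter invariant on words if its value does not change when all blocks are shortened to length one.

\begin{theorem}
	\label{thm:finite}
	A formula that is stutter invariant on words can be translated, in polynomial time, to a next-free formula that is equivalent to it on words.
\end{theorem}
\begin{proof}
	Let $v^\infty$ be the trace that extends the word $v$ by repeating its last letter.
	Given $\varphi$, obtain $\varphi'$ by replacing every subformula $\X\psi$, from the inside out, by $\delta_1\land\X\psi$.
	Structural induction gives two facts.
	First, a next-free formula has the same value on $v$ and $v^\infty$.
	Second, if all blocks of a word $u$ have length one, then $u\models\varphi$ iff $u^\infty\models\varphi'$, because $\delta_1$ holds in $u^\infty$ exactly before the last position of $u$.

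	Now let $u$ result from $v$ by shortening all blocks to length one.
	Then $\natural(v^\infty)=u^\infty$, and so
	\[
		v\models\tau(\varphi')\iff v^\infty\models\tau(\varphi')\iff u^\infty\models\varphi'\iff u\models\varphi\iff v\models\varphi .
	\]
	Hence $\tau(\varphi')$ is the required formula.
	\qed
\end{proof}

\section{A Lower Bound}
\label{sec:lower}
We now show that the polynomial in Theorem~\ref{thm:main} cannot be made linear, already for next depth one.
Over $n$ propositions, consider
\[
	\rho_n=\Bigl(\bigwedge_{q\in\AP}\neg(q\land\X\neg q)\Bigr)\U\Bigl(\bigvee_{q\in\AP}(\neg q\land\X q)\Bigr).
\]
It states that the letter changes at some point, and that the first change makes some false proposition true.
This formula is stutter invariant and has length $O(n)$.

If one proposition is held constant, $\rho_n$ turns into $\rho_{n-1}$.
We will show that a next-free formula shrinks by more than its fair share under such a restriction.
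This is the method of Subbotovskaya~\cite{Subbotovskaya1961} for propositional formulae.
Temporal operators cause two difficulties.
A constant argument does not always simplify an until, as $\true\U\psi$ shows.
Also, in $q\land\psi$ we may not assume that $q$ is absent from $\psi$.

To overcome the first difficulty, we work with words and admit the weak until.
The formula $\alpha\W\beta$ holds in a word iff $\alpha\U\beta$ holds or $\alpha$ holds at all positions.

\begin{definition}
	An \emph{$n$-solution} is a next-free formula over $n$ propositions, possibly containing $\W$, that holds in a non-constant word iff the first change of that word makes some false proposition true.
\end{definition}

Let $\psi$ be a next-free formula and $u$ a word or a trace.
We obtain $\psi^u$ by changing the operator of each (weak or ordinary) until subformula to $\W$ if that subformula holds in $u$, and to $\U$ otherwise.
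We call this \emph{appending} $u$.

\begin{lemma}
	\label{lmm:append}
	For all words $v$, we have $v\models\psi^u$ iff $vu\models\psi$.
	Consequently, appending a word to an $n$-solution yields an $n$-solution.
\end{lemma}
\begin{proof}
	We use structural induction, in which only the until cases need attention.
	Let $\theta$ be $\alpha\U\beta$ or $\alpha\W\beta$.
	Then $vu\models\theta$ iff there is a witness for $\alpha\U\beta$ among the positions of $v$, or $\alpha$ holds at all these positions and $u\models\theta$.
	By the induction hypothesis, applied to the suffixes of $v$, this is the meaning of $\theta^u$ in $v$.
	For the second claim, note that a non-constant $v$ has the same first change as $vu$.
	\qed
\end{proof}

From here on, we view formulae as binary trees, with negations attached to the edges or above the root.
The leaves are propositions or constants, and a \emph{literal} is a proposition or its negation.
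Appending does not alter the shape of the tree.
Call $\false$ \emph{absorbing} for $\land$, and $\true$ absorbing for $\lor$, $\U$ and $\W$.

\begin{lemma}
	\label{lmm:simplify}
	Each of the following replacements can be made in an $n$-solution, after appending a word if necessary, so that the result is an $n$-solution.
	\begin{description}
		\item[\textbf{R1}] A node with a constant argument is replaced by a constant or by its other argument.
		If the constant argument is absorbing, the node is replaced by a constant.
		\item[\textbf{R2}] A node whose arguments are literals of the same proposition is replaced by a constant or by a literal of that proposition.
	\end{description}
\end{lemma}
\begin{proof}
	The cases for $\land$ and $\lor$ are immediate.
	For $\circ\in\{\mathsf{U},\mathsf{W}\}$ and a literal $\lambda$, the following equivalences hold on words:
	\begin{gather*}
		\theta\circ\true\equiv\true,\qquad \false\circ\theta\equiv\theta,\qquad \lambda\circ\lambda\equiv\lambda,\\
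		\true\W\theta\equiv\true,\qquad (\neg\lambda)\W\lambda\equiv\true,\qquad \theta\U\false\equiv\false .
	\end{gather*}
	This leaves $\true\U\theta$, $(\neg\lambda)\U\lambda$ and $\theta\W\false$.
	If a node of the first two kinds holds in no word, replace it by $\false$.
	Otherwise, append a word in which it holds; its operator becomes $\W$, and it can be replaced by $\true$.
	Dually, if $\theta\W\false$ holds in every word, replace it by $\true$.
	Otherwise, append a word in which it fails; its operator becomes $\U$, and it can be replaced by $\false$.
	\qed
\end{proof}

A solution is \emph{reduced} if neither rule applies.
Both rules remove leaves, so every solution can be reduced.
A solution is not equivalent to a constant, so a reduced solution contains no constants.

For the second difficulty, we leave certain repeated occurrences of a proposition out of the count.
A leaf $g$ \emph{guards} another leaf $\ell$ if the parent of $g$ is an ancestor of $\ell$.
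A leaf is \emph{counted} if none of its guards carries the same proposition.
We write $\mu(\psi)$ for the number of counted leaves of $\psi$.

\begin{lemma}
	\label{lmm:guards}
	In a reduced $n$-solution with $n\geq2$:
	\begin{enumerate}
		\item every leaf that is not counted has a counted guard with the same proposition;
		\item at least half of the counted leaves have a guard.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Since \textbf{R2} does not apply, sibling leaves carry different propositions.

	For the first claim, let $g$ be a guard of $\ell$ of least depth among those with the same proposition as $\ell$.
	A guard of $g$ is either its sibling or a guard of $\ell$ of smaller depth than $g$.
	In both cases it carries another proposition, so $g$ is counted.

	For the second claim, note that a solution mentions all $n$ propositions, so it is not a single leaf.
	Let $\ell$ be a leaf without guards, and let $T$ be the subtree at its sibling.
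	Then $T$ is not a leaf, so it contains two sibling leaves, and thus some proposition $q$ different from that of $\ell$.
	Let $\ell'$ be a $q$-leaf of least depth in $T$.
	A guard of $\ell'$ is $\ell$, the sibling of $\ell'$, or a leaf of $T$ of smaller depth than $\ell'$.
	None of these carries $q$.
	Hence $\ell'$ is counted, and it is guarded by $\ell$.
	The map $\ell\mapsto\ell'$ is injective: if two leaves guard the same leaf, their parents lie on one branch, so one of them guards the other.
	\qed
\end{proof}

\begin{lemma}
	\label{lmm:shrink}
	For every reduced $n$-solution $\psi$ with $n\geq2$, there is a reduced $(n-1)$-solution $\psi'$ with $\mu(\psi')\leq(1-\frac{5}{4n})\,\mu(\psi)$.
\end{lemma}
\begin{proof}
	Mark the counted leaves of $\psi$.
	Choose a proposition and a truth value uniformly at random, and substitute the value for the proposition.
	Leaves that become constants lose their marks.
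	The result is an $(n-1)$-solution.
	Apply \textbf{R1} to nodes with an absorbing argument for as long as there are any.
	Then apply \textbf{R1} and \textbf{R2} until a reduced solution $\psi'$ is reached.
	A literal produced by \textbf{R2} is marked iff at least one of the two replaced leaves was marked.
	No replacement increases the number of marks.

	A marked leaf is lost when its own proposition is chosen, which has probability $\frac1n$.
	If it has a guard, that guard carries another proposition, and one value of that proposition turns the guard into an absorbing argument.
	The leaf then disappears together with the parent of the guard, before any use of \textbf{R2}.
	This adds $\frac1{2n}$ to the probability.
	By the second part of Lemma~\ref{lmm:guards}, the expected number of lost marks is at least $(\frac1n+\frac1{4n})\,\mu(\psi)$.
	Fix a choice that loses at least this many.

	It remains to show that all counted leaves of $\psi'$ are marked.
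	This follows from the invariant that every unmarked proposition leaf $\ell$ has a marked guard $g$ with the same proposition.
	The invariant holds in $\psi$ by the first part of Lemma~\ref{lmm:guards}, and each step preserves it:
	\begin{itemize}
		\item The substitution turns $g$ into a constant only if it does the same to $\ell$.
		\item If an inner node is replaced by a constant and $g$ lies below it, then so does $\ell$.
		\item Suppose that a node with a constant argument is replaced by its other argument.
		This node is not the parent of $g$, since $\ell$ lies in the other argument of that parent.
		Hence $g$ still guards $\ell$.
		\item Suppose that \textbf{R2} merges two leaves into one.
		These two guard only each other.
		If the new leaf is unmarked, both were unmarked, and their marked guards lie higher in the tree and guard the new leaf.
	\end{itemize}
	Thus $\mu(\psi')$ is at most the number of remaining marks.
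	\qed
\end{proof}

\begin{theorem}
	\label{thm:lower}
	Every next-free formula that is equivalent to $\rho_n$ has length at least $n^{5/4}$.
\end{theorem}
\begin{proof}
	Let $\mu_n$ be the least value of $\mu$ on reduced $n$-solutions.
	A reduced $1$-solution is a literal, so $\mu_1=1$.
	For $n\geq2$, Lemma~\ref{lmm:shrink} and Bernoulli's inequality give
	\[
		\mu_{n-1}\leq\Bigl(1-\frac5{4n}\Bigr)\mu_n\leq\Bigl(\frac{n-1}{n}\Bigr)^{5/4}\mu_n .
	\]
	Hence $\mu_n\geq n^{5/4}$.
	Now let $\psi$ be next-free and equivalent to $\rho_n$.
	By Lemma~\ref{lmm:append}, appending the trace $\emptyset^\omega$ turns $\psi$ into an $n$-solution with the same leaves.
	Reducing it adds no leaves, so $\psi$ has at least $\mu_n$ of them.
	\qed
\end{proof}

\section{Related Work}
\label{sec:related}
Lamport~\cite{Lamport1983} advocated stutter-invariant specifications and, for that reason, a logic without the next operator.
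The translation of Peled and Wilke~\cite{PeledWilke1997} replaces each next operator by a case distinction over letters.
Etessami~\cite{Etessami2000} distinguishes only on a proposition that changes, and checks that no other proposition changes earlier.
His note is the closest work to ours, and Lemma~\ref{lmm:step} is a variant of his construction.
Both translations copy the argument of each next operator, which makes them exponential in the next depth.
If equal subformulae may be shared, Etessami's translation is already polynomial, so the question concerns the length of formulae as they are written.

Ku\v{c}era and Strej\v{c}ek~\cite{KuceraStrejcek2005} generalised the theorem of Peled and Wilke to every next depth.
Theorem~\ref{thm:depth} adds a polynomial bound to their characterisation.
Deciding whether an LTL formula is stutter invariant is PSPACE-complete~\cite{PeledWilkeWolper1998}, and Michaud and Duret-Lutz~\cite{Michaud2015} compare practical tests, including one based on Etessami's translation.
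Our translation does not perform such a test, and we do not claim that it leads to smaller automata.

Consistent labelling was introduced by Neele, Valmari and Willemse~\cite{Neele2020,Neele2021} to expose and repair an error in the theory of stubborn sets.
They keep the labelling fixed and strengthen the conditions on the reduction or on invisibility; they do not consider the length of formulae.
We use their notion in Section~\ref{sec:labelling} to describe a similar gap between visible steps and state labels, but our proofs do not depend on their theorems.

The remaining tools come from other fields.
Lemma~\ref{lmm:compress} expresses the colour reduction of Cole and Vishkin~\cite{ColeVishkin1986} in temporal logic.
It applies because a stutter-free trace is, up to its final positions, a properly coloured list, and because the reduction only looks forward.
Carry-save addition goes back at least to Wallace~\cite{Wallace1964}; Paterson, Pippenger and Zwick~\cite{Paterson1992} obtain shorter formulae from it than Lemma~\ref{lmm:sum} does.
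Section~\ref{sec:lower} adapts the restriction argument of Subbotovskaya~\cite{Subbotovskaya1961}.

\section{Conclusion}
\label{sec:conclusion}
For stutter-invariant properties, the next operator makes LTL more succinct, but only polynomially so.
The exponential cost of earlier translations comes from having to find out the current label after every step.
A one-bit clock makes this unnecessary, and the steps that it misses can be recovered by addition.

We have not tried to optimise the construction, and its constants are too large for practical use.
The best possible exponent lies between $5/4$ and $12$, and we leave its value open.
We also leave open the case of LTL with past operators, where the next operator cannot be moved to the leaves in the same way.

\end{document}
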